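\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\defn}{\emph}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\sys}{\mathcal{S}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{Partition regularity of two linear forms is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A linear form generates an infinite system of expressions
$a_1x_{i_1}+\cdots+a_kx_{i_k}$, one for each choice of $i_1<\cdots<i_k$.
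Provided that $a_k>0$, Ramsey's theorem shows that this system is partition
regular. Given two forms, can we tell whether the union of their systems is
partition regular?

We show that no algorithm can do so. In fact the partition regular pairs are
not recursively enumerable, and neither are the remaining pairs. So Rado's
theorem has no effective counterpart even for infinite matrices that have
just two kinds of row.
\end{abstract}

\section{Introduction}

Let $A$ be a finite or infinite integer matrix whose rows have finite support.
It is \defn{image partition regular} if every finite colouring of $\N$ admits
an integer vector $x$ for which the entries of $Ax$ are natural numbers of a
single colour. It is \defn{kernel partition regular} if every finite colouring
admits a monochromatic solution to $Ax=0$. For example, Ramsey's theorem gives,
for any finite colouring, a sequence $x_1<x_2<\cdots$ such that the numbers
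$x_i+2x_j$ with $i<j$ all have the same colour. So the matrix whose rows are
all the vectors with non-zero entries $1,2$, in that order, is image partition
regular.

For finite matrices, each kind of partition regularity can be tested by a
finite computation (Rado \cite{rado}, Hindman and Leader \cite{hl}). The central
problem about infinite matrices is whether they have any comparable theory; see
the survey \cite{survey}. Several natural guesses are known to be wrong.
Partition regularity over $\Q$ does not imply partition regularity over $\N$
\cite{bhl}; congruence conditions cannot always be imposed on the variables,
and the image and kernel notions do not correspond \cite{bl}; and Rado's columns
property is not necessary \cite{bhls}. However, each of those counterexamples has
longer and longer rows, and in \cite{bhls} it is suggested that matrices with
bounded row sums should be better behaved. This paper is about what are perhaps
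the simplest infinite matrices of all.

A \defn{form} is a finite non-empty sequence $(a_1,\ldots,a_k)$ of non-zero
integers. Its \defn{values} on a sequence $(x_n)$ are the numbers
\[
 a_1x_{i_1}+\cdots+a_kx_{i_k}\qquad(i_1<\cdots<i_k).
\]
A finite set of forms is \defn{partition regular} if, for each finite colouring
of $\N$, there are natural numbers $x_1<x_2<\cdots$ on which all values of all the
forms lie in one colour class. By Ramsey's theorem, a single form is partition
regular exactly when $a_k>0$.

\begin{question}\label{q:main}
Is there an analogue of Rado's theorem for finite sets of forms? In particular,
can we decide whether a given pair of forms is partition regular?
\end{question}

There is some reason to hope so. If each variable in a form is replaced by an
arbitrary block sum of variables then we obtain a Milliken--Taylor system, and
for these there is a complete answer. Two such systems can always be found in
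a common colour class precisely when their coefficient sequences, with
consecutive repetitions deleted, are proportional. This is due to Deuber,
Hindman, Leader and Lefmann \cite{dhll} for positive coefficients, and to Hindman,
Leader and Strauss \cite{negative} in general. Pairs of forms themselves are
closely tied to the equations $a_1p+\cdots+a_kp=b_1p+\cdots+b_lp$ in $\beta\N$,
which were investigated by Hindman, Maleki and Strauss \cite{hms}. Related
configurations have recently been studied in sets of positive density
\cite{kmrr,hernandez} and by nonstandard methods \cite{witnesses}.

Our main result answers Question~\ref{q:main} in the negative. For an integer
polynomial $P$, write $W(P)$ for the set of first coordinates of its integer
zeros.

\begin{theorem}\label{thm:main}
There is an algorithm that takes an integer polynomial $P$ and returns two forms
$U$ and $V$ such that $\{U,V\}$ is partition regular if and only if $W(P)$ is
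infinite.
\end{theorem}

By the theorem of Davis, Putnam, Robinson and Matiyasevich (see \cite{davis}),
from any recursively enumerable subset of $\N$ we can compute a polynomial $P$
for which that set is $W(P)$. The statement that a given recursively enumerable
set is infinite is $\Pi^0_2$-complete, so we obtain the following.

\begin{corollary}\label{cor:main}
It is undecidable whether a pair of forms is partition regular. The set of
partition regular pairs is $\Pi^0_2$-hard, so neither it nor its complement is
recursively enumerable.
\end{corollary}

Thus the partition regular pairs cannot be characterised by a checkable finite
certificate, such as the partition in the columns property, nor by the absence
of a checkable finite obstruction. Moreover, every $\Pi^0_2$ statement, the twin
prime conjecture for instance, is equivalent to the partition regularity of a
particular pair of forms.

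[For the pairs that we construct, partition regularity is the same as image
partition regularity of the corresponding matrix, and also the same as kernel
partition regularity of the linear dependences between its rows. We check this
in Section~\ref{sec:remarks}. So Corollary~\ref{cor:main} applies to both notions.]

Undecidability has previously been found in the partition regularity of
\emph{polynomial} equations, by Farhangi, Jackson and Mance \cite{fjm}. In our
setting everything is linear, and the multiplication has to come from the
non-commutativity of addition of ultrafilters. We borrow from B\"uchi and Senger
\cite{bs} the idea of expressing multiplication by saying that two words commute;
for groups this was developed by Ciobanu and Garreta \cite{cg}. Our colourings
are descendants of the gap-counting colourings of \cite{dhll}.

\section{The construction}\label{sec:construction}

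The plan is to convert $P$ into a group presentation, and the presentation into
a pair of forms. An integer solution will give a homomorphism to a free group.
We shall transfer this to a group of ultrafilters, and so obtain a monochromatic
sequence (Section~\ref{sec:sequence}). Conversely, for a suitable colouring, a
monochromatic sequence will give a homomorphism to a group of matrices, and from
that a $3$-adic solution. A second part of the colouring will force this solution
to be close to an ordinary one (Section~\ref{sec:colouring}).

Fix $P$, and let $W=W(P)$. We first write down a finite system $\sys$ in unknowns
$n_1,n_2,\ldots$, each of whose equations is of the type $n_i=1$, $n_i+n_j=n_k$ or
$n_in_j=n_k$, with the following properties.
\begin{itemize}
\item[(S1)] Any $n_1>n_2$ in $W$ extend to a solution of $\sys$ in $\Z$.
\item[(S2)] In any solution of $\sys$ in $\frac12\Z$ we have $n_1,n_2\in W$ and
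$n_1>n_2$.
\end{itemize}
To do this, take the equations $P(n_1,\vec y\,)=0$, $P(n_2,\vec z\,)=0$ and
$n_1=n_2+1+t_1^2+\cdots+t_4^2$. Add an unknown for the square of each of their
variables, and break all the equations into single steps using further
unknowns. Property (S2) holds because a number that lies in $\frac12\Z$ together
with its square is an integer.

\subsection*{The group}

We build a finitely presented group $\Gamma$, starting from generators $a$, $b$,
$c$. Let $\Lambda$ be the subgroup of $\Q^\times$ generated by $3$ and $5$. Each
word has a \defn{degree} in $\Lambda$, defined multiplicatively by $d(a)=3$,
$d(b)=5$, and $d(g)=1$ for every other generator $g$, including all those added
below. The two sides of each relation will have equal degrees. We write
$v\sim v'$ for the instruction to add a new generator $\xi$ and the relation
$\xi v=v'\xi$.

We would like to have a generator standing for $a^{n_i}$, but we cannot, as its
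degree is not known in advance. Instead we describe how it acts by conjugation.
Take a \defn{symbol} $\alpha_i$, with \defn{base} $a$, for each unknown $n_i$, and a
symbol $\beta$, with base $b$, for each equation $n_in_j=n_k$. The symbols are not
generators. For each symbol $\gamma$, with base $w$, add generators $c_\gamma$,
$\xi_\gamma$, $\xi'_\gamma$ and the relations
\begin{equation}\label{eq:R1}
 \xi_\gamma\, wc=wc_\gamma\,\xi_\gamma,\qquad
 \xi'_\gamma\, wc^2=wc_\gamma^2\,\xi'_\gamma.
\end{equation}
When $\gamma=\alpha_i$ we call these generators $c_i$, $\xi_i$, $\xi'_i$.

Let $h$ be a word of degree $1$. To \defn{move $h$ by $\gamma$}, we add a new
generator $h'$, which is the result of the move, together with
\begin{equation}\label{eq:R2}
 wh\sim wh',\qquad wh^2\sim wh'^2,\qquad wch\sim wc_\gamma h',\qquad
 cwh\sim c_\gamma wh'.
\end{equation}
The result of moving $h$ by a generator $g$ is just the word $ghg^{-1}$. To move
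$h$ by a string of generators and symbols, we move it by each in turn, from right
to left. Finally, for two such strings, $M\doteq M'$ is the instruction to move
each of $c$ and $aca^{-1}$ by both $M$ and $M'$, and in each case to add the
relation that the two results are equal.

The presentation of $\Gamma$ is completed by carrying out the following
instructions, one line for each equation of $\sys$.
\[
 \renewcommand*{\arraystretch}{1.3}
 \begin{array}{ll}
 n_i=1: & \alpha_i\doteq a,\\
 n_i+n_j=n_k: & \alpha_i\alpha_j\doteq\alpha_k,\\
 n_in_j=n_k: & (\alpha_j\beta\zeta)(ab)\doteq(ab)(\alpha_j\beta\zeta),\quad
 (\alpha_k\beta\zeta')(\alpha_ib)\doteq(\alpha_ib)(\alpha_k\beta\zeta').
 \end{array}
\]
In the last line $\beta$ is the symbol belonging to that equation, and $\zeta$ and
$\zeta'$ are new generators.

\begin{lemma}\label{lem:free}
Let $(n_i)$ be an integer solution of $\sys$. Then there is a degree-preserving
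homomorphism from $\Gamma$ to the free group on $a,b,c$ that fixes $a$, $b$ and $c$
and sends each $\xi_i$ to $a^{n_i}(ac)^{-n_i}$.
\end{lemma}

\begin{proof}
Interpret $\alpha_i$ as $a^{n_i}$. For an equation $n_in_j=n_k$, put
\[
 \beta=b^{n_j},\qquad \zeta=b^{-n_j}a^{-n_j}(ab)^{n_j},\qquad
 \zeta'=b^{-n_j}a^{-n_k}(a^{n_i}b)^{n_j}.
\]
Then $\zeta$ and $\zeta'$ have degree $1$, and each $M\doteq M'$ becomes a true
equality. For a symbol $\gamma=w^n$, put $c_\gamma=\gamma c\gamma^{-1}$, and
$h'=\gamma h\gamma^{-1}$ whenever $h$ is moved by $\gamma$. Each relation in
\eqref{eq:R1} and \eqref{eq:R2} now reads $\xi v=(\gamma v\gamma^{-1})\xi$ for some
$v$ with $d(v)=d(w)$. It is satisfied by $\xi=\gamma v^{-n}$, which has degree $1$.
\end{proof}

We need a converse for matrices. Let $\Z_3$ and $\Q_3$ be the $3$-adic integers and
numbers, and let $H$ be the compact group of matrices in
$\mathrm{SL}_2(\Z_3[[\epsilon]])$ that are congruent to $1$ modulo $\epsilon$. It lies
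in the group $H^*=1+\epsilon M_2(\Q_3[[\epsilon]])$. For $g\in H^*$, let $\partial g$ be
the traceless part of the coefficient of $\epsilon$ in $g$. Then $\partial$ is a
homomorphism to the additive group $\mathfrak{sl}_2(\Q_3)$, and it vanishes on
scalars. Put
\[
 X=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 Y=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
 Z=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
These matrices have square zero. Each of $\{X,Y,Z\}$, $\{X,Z,[X,Z]\}$ and
$\{Y,Z,[Y,Z]\}$ is a basis of $\mathfrak{sl}_2(\Q_3)$.

\begin{lemma}\label{lem:matrix}
Let $\rho:\Gamma\to H$ be a homomorphism. Suppose that whenever $d(v)=3^i5^j$ we
have $\partial\rho(v)=iX+jY+\theta_vZ$ for some $\theta_v$, and that $\theta_c\neq0$.
Then $\sys$ has a solution $(n_i)$ in $\Q_3$ such that, for each $i$,
\[
 \theta_{c_i}=\theta_c,\qquad \theta_{\xi_i}=-n_i\theta_c,\qquad
 \theta_{\xi'_i}=-2n_i\theta_c.
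\]
\end{lemma}

\begin{proof}
We omit $\rho$ from the notation, and work over $\K=\Q_3((\epsilon))$. The matrices
$\partial a$, $\partial b$, $\partial c$ are independent, and $\partial v$ is a multiple
of $\partial c$ whenever $d(v)=1$. We shall use the following fact.
\begin{itemize}
\item[($*$)] If $g,h\in H^*$ commute up to a scalar factor, then $\partial g$ and
$\partial h$ are linearly dependent.
\end{itemize}
Indeed, the factor is $\pm1$ by taking determinants, and so is $1$ by reducing
modulo $\epsilon$. The coefficient of $\epsilon^2$ in $gh-hg$ is
$[\partial g,\partial h]$, and commuting elements of $\mathfrak{sl}_2$ are dependent.

Let $\gamma$ be a symbol with base $w$. Modulo $\epsilon$, the matrices $1$,
$(w-1)/\epsilon$, $(wc-w)/\epsilon$ and $(wc-cw)/\epsilon^2$ become $1$, $\partial w$,
$\partial c$ and $[\partial w,\partial c]$, which are independent. So
$\{1,w,wc,cw\}$ is a basis of $M_2(\K)$. The Cayley--Hamilton theorem gives
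\begin{gather*}
 w^2=\tr(w)w-1,\qquad c^2=\tr(c)c-1,\\
 wc+cw=\tr(w)c+\tr(c)w+\tr(wc)-\tr(w)\tr(c).
\end{gather*}
So $\{1,w,c,wc\}$ is also a basis, and its multiplication table depends only on the
traces of $w$, $c$ and $wc$. Also, for any $h\in H^*$ of determinant $1$,
\begin{equation}\label{eq:trace}
 \tr(wh^2)=\tr(h)\tr(wh)-\tr(w),\qquad\text{and}\qquad \tr(wh)\neq0.
\end{equation}

By \eqref{eq:R1} and \eqref{eq:trace} we have $\tr(wc_\gamma)=\tr(wc)$ and
$\tr(c_\gamma)=\tr(c)$. Hence $w\mapsto w$, $c\mapsto c_\gamma$ defines an algebra
endomorphism of $M_2(\K)$. By the Skolem--Noether theorem it is conjugation by some
invertible matrix, which we also call $\gamma$. Scale $\gamma$ so that it has entries
in $\Q_3[[\epsilon]]$ and non-zero constant term $\gamma_0$. Applying $\partial$ to
\eqref{eq:R1} shows that $\partial c_\gamma=\partial c$. So the equations
$\gamma w=w\gamma$ and $\gamma c=c_\gamma\gamma$ imply that $\gamma_0$ commutes with
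$\partial w$ and $\partial c$. It is therefore a scalar, and we may assume that
$\gamma\in H^*$.

By ($*$), $\partial\gamma=n\,\partial w$ for some $n\in\Q_3$, which we call the
\defn{exponent} of $\gamma$. By \eqref{eq:R1}, $\xi_\gamma^{-1}\gamma$ commutes with $wc$,
so $n\,\partial w-\partial\xi_\gamma$ is a multiple of $\partial w+\partial c$. As
$\xi_\gamma$ has degree $1$, this gives $\partial\xi_\gamma=-n\,\partial c$. In the same
way $\partial\xi'_\gamma=-2n\,\partial c$. Let $n_i$ be the exponent of $\alpha_i$. It
remains to show that $(n_i)$ solves $\sys$.

Suppose that $h'$ was obtained by moving $h$ by $\gamma$, and let
$h''=\gamma^{-1}h'\gamma$. By \eqref{eq:R2} and \eqref{eq:trace}, we have
$\tr(vh'')=\tr(vh)$ for each $v\in\{1,w,wc,cw\}$. The trace form is non-degenerate, so
$h''=h$. Thus moving is conjugation. It follows that, for each instruction
$M\doteq M'$, the matrix $M^{-1}M'$ commutes with $c$ and with $aca^{-1}$. These two do
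not commute with each other, since
\[
 [c,aca^{-1}]\equiv\epsilon^3[\partial c,[\partial a,\partial c]]\not\equiv0
 \pmod{\epsilon^4}.
\]
A non-scalar $2\times2$ matrix has commutative centraliser, so $M^{-1}M'$ is a scalar.

Applying $\partial$ now verifies the equations $n_i=1$ and $n_i+n_j=n_k$. For an
equation $n_in_j=n_k$, let $m$ be the exponent of $\beta$. By ($*$), working modulo
$\partial c$, we see that $n_j\partial a+m\,\partial b$ is a multiple of
$\partial a+\partial b$, and that $n_k\partial a+m\,\partial b$ is a multiple of
$n_i\partial a+\partial b$. So $m=n_j$ and $n_k=n_in_j$.
\end{proof}

\subsection*{The forms}

The \defn{letters} are the generators $g$ of $\Gamma$, a formal inverse $\bar g$ for
each of them, and one more letter $\iota$, which represents the identity. From now
on a \defn{word} is a string of letters, with no cancellation allowed. We write
$\bar w$ for the formal inverse of $w$, taking $\bar\iota=\iota$. For each unknown
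$n_i$, let
\[
 A_i=\iota^2\xi_iac,\qquad B_i=ac_i\xi_i\iota^2,\qquad
 A'_i=\iota^3\xi'_iac^2,\qquad B'_i=ac_i^2\xi'_i\iota^3.
\]
The \defn{test words} are as follows.
\begin{itemize}
\item[(T1)] The empty word, the word $\iota$, the word $g\bar g$ for each generator $g$,
and the word $v\,\overline{v'}$ for each defining relation $v=v'$.
\item[(T2)] The words $\bar\xi_i\bar A_iA_i\xi_i$, $\;\bar\xi_i\bar A_iB_i\xi_i$,
$\;\overline{A'_i}A'_i$ and $\overline{A'_i}B'_i$, for each $i$.
\end{itemize}
Every test word represents the identity of $\Gamma$; for (T2) this follows from
\eqref{eq:R1}.

It is convenient to allow forms with rational coefficients. This is harmless,
because multiplying all the forms in a set by $N\in\N$ does not affect partition
regularity: in one direction we multiply the sequence by $N$, and in the other we
pass from a colouring $\chi$ to the colouring $x\mapsto\chi(Nx)$.

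Write $\cat$ for concatenation of forms, and let $E=(-1,1)$. Call $\iota$, $a$ and $c$
the \defn{special} letters, and put
\[
 F_\iota=F_a=E,\qquad F_c=5E.
\]
For the remaining letters $g$, choose distinct integers $t_g\geq2$ and put
\[
 F_g=(-t_g,\;t_g-1,\;1).
\]
Each word $w$ now has a form $F(w)$, defined by
\begin{equation}\label{eq:F}
 F(\emptyset)=E,\qquad F(gw)=E\cat F_g\cat\big(d(g)F(w)\big).
\end{equation}
List the test words as $R_2,\ldots,R_J$, and define words $w_0,\ldots,w_{2J}$, all of
degree $1$, by
\[
 w_0=\bar\xi_1,\qquad w_1=\xi_1\bar\xi_2,\qquad w_2=\xi_2,\qquad
 w_{2j-1}=w_{2j}=R_j\quad(2\leq j\leq J).
\]
Let $\lambda_j=7^{2^j-1}$, so that $\lambda_0=1$ and $\lambda_1=7$. Our two forms are
\begin{align*}
 U&=\lambda_0F(w_0)\cat\lambda_0F(w_1)\cat\lambda_1F(w_2)\cat\lambda_1F(w_3)\cat\cdots
     \cat\lambda_JF(w_{2J}),\\
 V&=\lambda_0F(w_0)\cat\lambda_1F(w_1)\cat\lambda_1F(w_2)\cat\lambda_2F(w_3)\cat\cdots
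     \cat\lambda_JF(w_{2J}),
\end{align*}
where $F(w_i)$ is multiplied by $\lambda_{\lfloor i/2\rfloor}$ in $U$ and by
$\lambda_{\lceil i/2\rceil}$ in $V$. They are plainly computable from $P$. The forms in
Theorem~\ref{thm:main} are obtained from them by a common scaling that makes their
coefficients integers with no common factor.

\section{The monochromatic sequence}\label{sec:sequence}

In this section we show that $\{U,V\}$ is partition regular when $W$ is infinite.

We use the semigroups $\beta\Q$ and $\beta(\Q^2)$ of ultrafilters on the discrete groups
$\Q$ and $\Q^2$, in which $C\in p+q$ means $\{x:C-x\in q\}\in p$. Linear maps extend to
continuous homomorphisms. In particular, $\lambda p$ denotes the image of $p$ under
multiplication by $\lambda$. The following facts can be found in \cite{hs}. Every
idempotent of $\beta\Z$ contains $N\Z$ for all $N\in\N$, and each of its members contains
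all the finite sums of some sequence. There is a minimal idempotent $e$ of $\beta\Z$ with
$\N\in e$; we fix one. For any closed subsemigroup $D$ of $\beta\Z$ containing $e$, the
set $e+D+e$ is a group with identity $e$.

We also need this special case of Furstenberg's Central Sets Theorem
(\cite[Proposition 8.21]{furstenberg}, or \cite[Chapter 14]{hs}). If $C\in e$, and
$(z_{1,n}),\ldots,(z_{k,n})$ are sequences of integers, then there are an integer $y$ and a
finite non-empty set $I$ such that $y+\sum_{n\in I}z_{i,n}\in C$ for every $i$.

Let $D$ be the smallest closed subsemigroup of $\beta\Z$ containing all the idempotents,
including $0$. Multiplication by a non-zero rational permutes these idempotents, so it
maps $D$ onto itself.

\begin{lemma}\label{lem:central}
Let $L,L_1,\ldots,L_k:\Q^2\to\Q$ be non-zero linear maps, with no $L_i$ a multiple of $L$.
Then there are non-zero rationals $\kappa_i$ such that, for every $q\in D$, some
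$r\in\beta(\Q^2)$ has $L(r)=q$ and $L_i(r)=\kappa_ie$ for all $i$.
\end{lemma}

\begin{proof}
Choose coordinates $(y,z)$ in which $L=z$, and write $L_i=\kappa_i(y+\mu_iz)$. The $r$ with
$L_i(r)=\kappa_ie$ for all $i$ form a closed subsemigroup, and so does its image under $L$.
So we may assume that $q$ is idempotent. By compactness, it is enough to find, for any
$B\in q$ and $C\in e$, a pair $(y,z)$ with $z\in B$ and all $y+\mu_iz\in C$. Let $N$ be a
common denominator of the $\mu_i$, and take a sequence $(z_n)$ whose finite sums lie in
$B\cap N\Z$. Now apply the Central Sets Theorem to the sequences $(\mu_iz_n)$.
\end{proof}

Make $D\times\Lambda$ into a semigroup by setting
$(p,\lambda)(q,\mu)=(p+\lambda q,\lambda\mu)$, and call the second coordinate the degree.
Let $\ee=(e,1)$ and $G=\ee(D\times\Lambda)\ee$. The elements of $G$ of degree $1$ form a
group, which we identify with $e+D+e$. Any element of $G$ can be multiplied into this
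group, on either side, by an element of the inverse degree. So $G$ is a group, with
identity $\ee$.

We record one consequence. For any $p,p'\in D$ and $\lambda\in\Lambda$,
\begin{equation}\label{eq:onto}
 \text{every element of $G$ of degree $\lambda$ is }(e+p+q+p'+\lambda e,\;\lambda)
 \text{ for some }q\in D.
\end{equation}
Indeed, if $(q,\lambda)\in G$ then the displayed element is $(q,\lambda)$ multiplied on the
left by $\ee(p,1)\ee$ and on the right by $\ee(\lambda^{-1}p',1)\ee$.

The next result says that a single sequence can imitate arbitrary elements of $G$.

\begin{proposition}\label{prop:realise}
For each letter $g$ let $\hat g\in G$ have degree $d(g)$, with
\[
 \hat\iota=\ee,\qquad \hat a=\ee(e,3)\ee,\qquad \hat c=\ee(5e,1)\ee.
\]
For a word $w$, write $(\langle w\rangle,d(w))$ for the corresponding product in $G$.
Suppose that we are given $C\subseteq\N$ and finitely many forms of the shape
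$\mu_1F(v_1)\cat\cdots\cat\mu_mF(v_m)$, with words $v_i$ and positive rationals $\mu_i$,
and that for each of them
\[
 C\in\mu_1\langle v_1\rangle+\cdots+\mu_m\langle v_m\rangle.
\]
Then there are natural numbers $x_1<x_2<\cdots$ on which all values of these forms lie
in $C$.
\end{proposition}

\begin{proof}
Write $L_{s,t}(y,z)=sy+tz$. We first find $r\in\beta(\Q^2)$ such that
\begin{equation}\label{eq:r1}
 L_{1,0}(r)=L_{0,1}(r)=L_{1,1}(r)=e
\end{equation}
and, for each non-special letter $g$,
\begin{equation}\label{eq:r2}
 \hat g=\ee(p_g,d(g))\ee,\qquad\text{where }p_g=t_ge+L_{t_g,1}(r)+e.
\end{equation}
The linear maps appearing here are pairwise non-proportional. For each such map $L$, and
any $q_L\in D$, Lemma~\ref{lem:central} gives an $r_L$ that is sent to $q_L$ by $L$, and to
a fixed multiple of $e$ by each of the other maps. Let $r_0=(e,0)+(0,e)$, the sum of the
images of $e$ on the two axes, so that $L_{s,t}(r_0)=se+te$. Let
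$r=r_0+\sum_Lr_L+r_0$, with the sum taken in a fixed order. Then
\[
 L(r)=L(r_0)+p_L+q_L+p'_L+L(r_0),
\]
where $p_L,p'_L\in D$ do not depend on any of the choices. By \eqref{eq:onto} we can
choose each $q_L$, separately, so that the condition on $L(r)$ in \eqref{eq:r1} or
\eqref{eq:r2} holds.

Put $p_\iota=p_a=e$ and $p_c=5e$. Then $\langle\emptyset\rangle=e$ and
$\langle gw\rangle=e+p_g+d(g)\langle w\rangle$. Each of our forms is a concatenation of
pieces $\mu E$ and $\mu F_g$. Comparing with \eqref{eq:F}, we see that $C$ belongs to the
ultrafilter obtained by replacing these pieces by $\mu e$ and $\mu p_g$ and adding them in
order.

We shall choose points $(y_n,z_n)\in\N^2$ and set
\[
 x_n=(y_1+z_1)+\cdots+(y_{n-1}+z_{n-1})+y_n,
\]
which is an increasing sequence. Let $(a_1,\ldots,a_k)$ be one of our forms, let
$s_j=a_j+\cdots+a_k$, and let $s_{k+1}=0$. For $0=i_0<i_1<\cdots<i_k=N$ we have
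\[
 a_1x_{i_1}+\cdots+a_kx_{i_k}=\sum_{n=1}^NL^{(n)}(y_n,z_n),
\]
where $L^{(n)}=L_{s_j,s_{j+1}}$ if $n=i_j$, and $L^{(n)}=L_{s_j,s_j}$ if $i_{j-1}<n<i_j$.
Now consider the ultrafilter $L^{(1)}(r)+\cdots+L^{(N)}(r)$. Each piece has coefficient
sum zero, so indices lying outside the pieces contribute $0$. By \eqref{eq:r1}, a piece
$\mu E$ contributes $\mu(e+\cdots+e)=\mu e$, and a piece $\mu F_g$ with $g$ non-special
contributes
\[
 \mu\big(t_ge+\cdots+t_ge+L_{t_g,1}(r)+e+\cdots+e\big)=\mu p_g.
\]
So $C\in L^{(1)}(r)+\cdots+L^{(N)}(r)$. Also, since runs of a repeated idempotent collapse,
only finitely many ultrafilters occur as tails $L^{(n)}(r)+\cdots+L^{(N)}(r)$ as the form
and the indices vary.

Choose the points $(y_n,z_n)$ in turn, so that for all forms, all indices and all $n\leq N$,
\[
 C-\sum_{m\leq n}L^{(m)}(y_m,z_m)\;\in\;L^{(n+1)}(r)+\cdots+L^{(N)}(r).
\]
We have just seen that this holds for $n=0$. Given that it holds for $n-1$, it asks that
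$(y_n,z_n)$ should lie in each of finitely many members of $r$. Since also $\N^2\in r$,
the choice is possible. For $n=N$ the right-hand side is the principal ultrafilter $0$,
and the statement is that the value of the form lies in $C$.
\end{proof}

\begin{proposition}\label{prop:yes}
If $W$ is infinite then $\{U,V\}$ is partition regular.
\end{proposition}

\begin{proof}
Map the free group on $a,b,c$ to $G$ by sending $a$ and $c$ to the elements $\hat a$ and
$\hat c$ above, and $b$ to $\ee(e,5)\ee$. Let $g_n\in e+D+e$ be the image of
$a^n(ac)^{-n}$, let $g'_n$ be its inverse in that group, and let
\[
 q_n=g'_n+7g_n+\lambda_2e+\cdots+\lambda_Je.
\]
Since $\N\in e$, we have $\N\in q_n$. So, given a finite colouring, each $q_n$ contains a
colour class. As $W$ is infinite, there are $n_1>n_2$ in $W$ such that $q_{n_1}$ and
$q_{n_2}$ contain the same class $C$.

By (S1) and Lemma~\ref{lem:free} we obtain a degree-preserving homomorphism
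$\Gamma\to G$ sending $\xi_1$ to $g_{n_1}$ and $\xi_2$ to $g_{n_2}$. Use it to define the
elements $\hat g$. Then $\langle R\rangle=e$ for each test word $R$. Also
$\langle w_0\rangle+\langle w_1\rangle=g'_{n_2}$ and
$\langle w_1\rangle+\langle w_2\rangle=g_{n_1}$. Hence
\[
 \sum_{i=0}^{2J}\lambda_{\lfloor i/2\rfloor}\langle w_i\rangle=q_{n_2},\qquad
 \sum_{i=0}^{2J}\lambda_{\lceil i/2\rceil}\langle w_i\rangle=q_{n_1},
\]
and Proposition~\ref{prop:realise} gives the required sequence.
\end{proof}

\section{The colouring}\label{sec:colouring}

We now prove the converse. We need a substitute for digit expansions that is
compatible with multiplication by $3$, $5$ and $7$ at the same time.

For $x\in\N$, let $m(x)$ be the largest divisor of $x$ that has no prime factor greater
than $7$. The \defn{expansion} of $x$ is $x=m_1+\cdots+m_l$, where $m_1=m(x)$,
$m_2=m(x-m_1)$, and so on until nothing remains. Since $x/m_1$ is odd, $2m_1$ divides
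$x-m_1$; so in general $2m_k$ divides $m_{k+1}$. The following are immediate by induction
on $l$.
\begin{itemize}
\item[(E1)] If $\lambda$ is a product of integer powers of $3$, $5$ and $7$, and
$\lambda x\in\N$, then the expansion of $\lambda x$ is $\lambda m_1+\cdots+\lambda m_l$.
\item[(E2)] If $y\in\N$ is divisible by $210m_l$, then the expansion of $x+y$ is the
expansion of $x$ followed by the expansion of $y$.
\end{itemize}

Let $\Omega$ be the compact group $\Z_3\times\Z_3\times\Z/2\Z$. For a positive rational
$m$, let $\nu(m)=(\ord_3m,\ord_5m,\ord_5m)\in\Omega$, where $\ord_p$ is the $p$-adic
valuation. For $\omega\in\Omega$, let $f(\omega)$ be its last coordinate, regarded as the
integer $0$ or $1$. If its first two coordinates are $i$ and $j$, let
\[
 s(\omega)=(1+\epsilon iX)(1+\epsilon jY)(1+\epsilon f(\omega)Z)\in H.
\]
For $h\in\N$ and $z\in\Z_3$, let $|z|_h$ be the least absolute value of an integer
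congruent to $z$ modulo $3^h$, and let
\[
 \eta_h(z)=\max(0,\;1-|z|_h/h).
\]
Thus $\eta_h$ is continuous, $\eta_h(0)=1$, and $|\eta_h(z+1)-\eta_h(z)|\leq1/h$.

Given $x$ with expansion $m_1+\cdots+m_l$, let $h_k$ be the largest power of $2$ dividing
$m_k$. For $k<l$ let $\omega_k=\nu(m_{k+1}/m_k)$ and $f_k=f(\omega_k)$. Define
\begin{align*}
 \nu^-(x)&=\nu(m_1), & \nu^+(x)&=\nu(m_l),\\
 \Phi(x)&=s(\omega_1)\cdots s(\omega_{l-1}), &
 \Phi^\circ(x)&=\Phi(x)\,s\big(\nu^-(x)-\nu^+(x)\big),\\
 \theta(x)&=f_1+\cdots+f_{l-1}\in\Z_3, & \delta(x;z)&=\eta_{h_l}(z)\in[0,1],
\end{align*}
and
\[
 \Psi(x;z)=\sum_{k=1}^{l-1}f_k\,\eta_{h_k}(z+f_{k+1}+\cdots+f_{l-1})\;\in\R/8\Z.
\]
For each fixed $z\in\Z_3$, these functions of $x$ take values in compact spaces, so they
extend continuously to $\beta\N$. We write $\|\cdot\|$ for distance from $0$ in $\R/8\Z$.
Note that
\begin{equation}\label{eq:dPhi}
 \partial\Phi(p)=iX+jY+\theta(p)Z\qquad(p\in\beta\N),
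\end{equation}
where $i$ and $j$ are the first two coordinates of $\nu^+(p)-\nu^-(p)$.

Let $T$ be the set of ultrafilters that contain $N\N$ for every $N\in\N$. It is closed
under addition and under multiplication by positive rationals.

\begin{lemma}\label{lem:rules}
Let $p,q\in T$ and $\lambda\in\Lambda$, and write $\omega=\nu^-(q)-\nu^+(p)$.
\begin{itemize}
\item[\rm(a)] $\nu^\pm(\lambda p)=\nu^\pm(p)+\nu(\lambda)$, while $\Phi$, $\theta$, $\delta$
and $\Psi$ take the same values at $\lambda p$ as at $p$.
\item[\rm(b)] $\nu^-(p+q)=\nu^-(p)$ and $\nu^+(p+q)=\nu^+(q)$. Also
$\Phi(p+q)=\Phi(p)s(\omega)\Phi(q)$ and $\theta(p+q)=\theta(p)+f(\omega)+\theta(q)$.
\item[\rm(c)] $\delta(p;z)$ and $\Psi(p;z)$ are unchanged when an ordinary integer is added
to $z$, and $\delta(p;0)=1$.
\item[\rm(d)] $\Psi(p+q;z)=\Psi(p;z+\theta(q))+f(\omega)\,\delta(p;z+\theta(q))+\Psi(q;z)$.
\end{itemize}
\end{lemma}

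\begin{proof}
Parts (a) and (b) follow from (E1) and (E2) by taking limits. The $h_k$ are strictly
increasing powers of $2$, so replacing $z$ by $z+1$ changes $\delta(x;z)$ and $\Psi(x;z)$ by
at most $2/h_1$. This tends to $0$ as $x\to p$, which gives (c).

For (d), let $x$ and $y$ be as in (E2), and let $f^*=f(\nu^-(y)-\nu^+(x))$. Then
\[
 \Psi(x+y;z)=\Psi(x;z+f^*+\theta(y))+f^*\delta(x;z+\theta(y))+\Psi(y;z).
\]
For fixed $x$, both $\Psi(x;\cdot)$ and $\delta(x;\cdot)$ are continuous, so on letting
$y\to q$ we may replace $y$ by $q$ throughout. Now $f^*=f(\omega)$ for $p$-almost all $x$.
Let $x\to p$ and apply (c).
\end{proof}

The next proposition is the heart of the argument. The function $\Phi$ produces a $3$-adic
solution of $\sys$, and $\Psi$ then shows that it can be approximated by small numbers.

\begin{proposition}\label{prop:decode}
Let $u\in T$, and let $p_g\in T$ for each letter $g$, with $p_\iota=p_a=u$ and $p_c=5u$.
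Define $[\emptyset]=u$ and $[gw]=u+p_g+d(g)[w]$. Suppose that, for all test words $R$
and $R'$,
\[
 \Phi^\circ([R])=1\qquad\text{and}\qquad\|\Psi([R];0)-\Psi([R'];0)\|\leq1.
\]
Then for each $K\in\N$ there is a solution $(n_i)$ of $\sys$ in $\frac12\Z$ such that
\[
 \theta([\xi_1\bar\xi_2])-\theta(u)\equiv\pm2(n_1-n_2)\pmod{3^K}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:rules}, $\nu^-([w])=\nu^-(u)$ and $\nu^+([w])=\nu^+(u)+\nu(d(w))$. For
each letter $g$, put
\begin{gather*}
 \omega_g=\nu^-(p_g)-\nu^+(u),\qquad \omega'_g=\nu^-(u)+\nu(d(g))-\nu^+(p_g),\\
 \rho(g)=\Phi(u)\,s(\omega_g)\,\Phi(p_g)\,s(\omega'_g),\qquad
 \theta_g=\theta(u)+f(\omega_g)+\theta(p_g)+f(\omega'_g).
\end{gather*}
Extend $\rho$ multiplicatively, and $g\mapsto\theta_g$ additively, to words. Then
\[
 \Phi([w])=\rho(w)\Phi(u),\qquad\theta([w])=\theta_w+\theta(u).
\]
By \eqref{eq:dPhi}, we have $\partial\rho(w)=iX+jY+\theta_wZ$ whenever $d(w)=3^i5^j$.

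If $d(w)=1$ then $\Phi^\circ([w])=\rho(w)\Phi^\circ(u)$. The empty word is a test word, so
$\Phi^\circ(u)=1$, and hence $\rho(R)=1$ for every test word $R$. By (T1), $\rho$ defines a
homomorphism $\Gamma\to H$.

Let $f_0=f(\nu^-(u)-\nu^+(u))$ and $\sigma=1-2f_0=\pm1$. Applying $\partial$ to
$\Phi^\circ(u)=1$ gives $\theta(u)=-f_0$. Multiplication by $3$ preserves the last
coordinate of $\nu$, and multiplication by $5$ changes it. Therefore
\begin{equation}\label{eq:special}
 f(\omega_g)=f(\omega'_g)=
 \begin{cases}f_0&\text{if $g=\iota$ or $g=a$},\\1-f_0&\text{if $g=c$}.\end{cases}
\end{equation}
So $\theta_\iota=\theta_a=0$ and $\theta_c=2\sigma$. Lemma~\ref{lem:matrix} now gives a
solution $(n^*_i)$ of $\sys$ in $\Q_3$ with
\[
 \theta_{c_i}=2\sigma,\qquad\theta_{\xi_i}=\tau_i,\qquad\theta_{\xi'_i}=2\tau_i,
 \qquad\text{where }\tau_i=-2\sigma n^*_i.
\]
In particular $\tau_i$ and $n^*_i$ lie in $\Z_3$.

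We claim that $\delta(u;\tau_i)>0$ for every $i$. Let
$\phi_w(z)=\Psi([w];z)-\Psi(u;z)$. Like all the functions of $z$ below, this is unchanged
when an ordinary integer is added to $z$. Since $\theta([w])$ differs from $\theta_w$ by an
ordinary integer, two applications of Lemma~\ref{lem:rules}(d) give
$\phi_{gw}(z)=\phi_g(z+\theta_w)+\phi_w(z)$, where
\[
 \phi_g(z)=\Psi(u;z+\theta(p_g))+f(\omega_g)\,\delta(u;z+\theta(p_g))
           +\Psi(p_g;z)+f(\omega'_g)\,\delta(p_g;z).
\]
It follows that, for all words $v$ and $w$,
\begin{equation}\label{eq:cocycle}
 \phi_{vw}(z)=\phi_v(z+\theta_w)+\phi_w(z).
\end{equation}
For the special letters $\theta(p_g)=\theta(u)$ is an ordinary integer, so
\eqref{eq:special} gives
\[
 \phi_a=\phi_\iota,\qquad\phi_c(z)=\phi_\iota(z)+2\sigma\delta(u;z).
\]
Fix $i$, and let $\psi=\phi_\iota-\phi_{c_i}$. Expanding by \eqref{eq:cocycle}, and recalling
that $\theta_\iota$, $\theta_a$, $\theta_c$ and $\theta_{c_i}$ are ordinary integers, we find
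\begin{align*}
 \phi_{A_i}(z)&=2\phi_\iota(z+\tau_i)+\phi_{\xi_i}(z)+2\phi_\iota(z)+2\sigma\delta(u;z),\\
 \phi_{B_i}(z)&=\phi_\iota(z+\tau_i)+\phi_{c_i}(z+\tau_i)+\phi_{\xi_i}(z)+2\phi_\iota(z),\\
 \phi_{A'_i}(z)&=3\phi_\iota(z+2\tau_i)+\phi_{\xi'_i}(z)+3\phi_\iota(z)+4\sigma\delta(u;z),\\
 \phi_{B'_i}(z)&=\phi_\iota(z+2\tau_i)+2\phi_{c_i}(z+2\tau_i)+\phi_{\xi'_i}(z)+3\phi_\iota(z).
\end{align*}
Now use the hypothesis on $\Psi$ for the first two words in (T2), and then for the last two.
As $\theta_{A_i}=\theta_{B_i}$ and $\theta_{A'_i}=\theta_{B'_i}$, the common factors cancel in
\eqref{eq:cocycle}, and we obtain
\begin{align*}
 \|2\sigma\delta(u;\tau_i)+\psi(2\tau_i)\|&=\|\phi_{A_i}(\tau_i)-\phi_{B_i}(\tau_i)\|\leq1,\\
 \|4\sigma+2\psi(2\tau_i)\|&=\|\phi_{A'_i}(0)-\phi_{B'_i}(0)\|\leq1.
\end{align*}
If $\delta(u;\tau_i)$ were $0$, these would give $\|4\sigma\|\leq3$, which is false in
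$\R/8\Z$. This proves the claim.

There are only finitely many $i$, so for $u$-almost all $x$ we have $\delta(x;\tau_i)>0$ for
every $i$ at once. Since $u\in T$, it follows that there are arbitrarily large $h$ for which
each $\tau_i$ is congruent modulo $3^h$ to an integer $k_i$ with $|k_i|<h$. Put
$n_i=-\sigma k_i/2$, so that $n_i\equiv n^*_i\pmod{3^h}$. Substitute the $n_i$ into any
equation of $\sys$. Four times the difference between its two sides is then an integer of
size $O(h^2)$ that is divisible by $3^h$. So for large $h$ the $n_i$ solve $\sys$ exactly.
Finally, $\theta([\xi_1\bar\xi_2])-\theta(u)=\tau_1-\tau_2$, which gives the stated congruence
once $h\geq K$.
\end{proof}

It remains to extract the hypotheses of Proposition~\ref{prop:decode} from the single fact
that $U$ and $V$ have the same colour. The \defn{colour} of an ultrafilter on $\N$ is that of
the colour class it contains.

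We start with a version of Rado's colouring by last non-zero digit. Let $\mathfrak m$ be the
ideal $(3,\epsilon)$ of $\Z_3[[\epsilon]]$, and for each $k$ fix an ordered basis of
$M_2(\mathfrak m^k/\mathfrak m^{k+1})$ over the field with three elements. Given $g\neq1$ in
$H$, take the largest $k$ with $g-1\in M_2(\mathfrak m^k)$, and let $\kappa(g)\in\{1,2\}$ be the
first non-zero coordinate of $g-1$ in the $k$th basis. Put $\kappa(1)=1$. Then $\kappa$ is
locally constant away from $1$. As $k\geq1$, we have $g^2-1\equiv2(g-1)$ modulo
$\mathfrak m^{k+1}$. So if $g\neq1$ then $g^2\neq1$ and $\kappa(g^2)\neq\kappa(g)$.

Fix $K\in\N$, and let $\chi$ be the finite colouring of $\N$ that records
\begin{itemize}
\item[(C1)] the value of $\kappa(\Phi^\circ(x))$,
\item[(C2)] which of the sixteen arcs $[\frac j2,\frac{j+1}2)$ of $\R/8\Z$ contains
$\Psi(x;0)$, and
\item[(C3)] the residue of $\theta(x)$ modulo $3^K$.
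\end{itemize}
Notice that $\chi(x)$ does not depend on the powers of $7$ in the terms of the expansion of
$x$. This leaves us free to use the prime $7$ to mark places in the expansion. Take the free
$\Z/2^J\Z$-module with one basis vector $\mathbf b(j)$ for each colour $j$ of $\chi$, and define
a finite colouring $\Theta$, with values in this module, by
\[
 \Theta(x)=\sum_{k=1}^{l-1}\ord_7(m_{k+1}/m_k)\;\mathbf b\big(\chi(m_{k+1}+\cdots+m_l)\big).
\]

\begin{lemma}\label{lem:and}
Let $q_0,\ldots,q_{2J}\in T$, and write $S_i=q_i+\cdots+q_{2J}$. Suppose that
$\sum_i\lambda_{\lfloor i/2\rfloor}q_i$ and $\sum_i\lambda_{\lceil i/2\rceil}q_i$ have the same
colour under $\Theta$. Then $\chi(S_{2j-1})=\chi(S_{2j})$ for $1\leq j\leq J$.
\end{lemma}

\begin{proof}
Choose $y_0,\ldots,y_{2J}\in\N$ in turn, each from a suitable member of the corresponding
$q_i$, so that the following hold. Each $y_{i+1}$ is divisible by $210\lambda_J$ times the last
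term in the expansion of $y_i$; we have $\chi(y_i+\cdots+y_{2J})=\chi(S_i)$ for every $i$; and
the numbers
\[
 y=\sum_i\lambda_{\lfloor i/2\rfloor}y_i,\qquad y'=\sum_i\lambda_{\lceil i/2\rceil}y_i
\]
have the same colour under $\Theta$. This is possible because each of these finitely many
conditions holds for $q_0$-almost all $y_0$, then $q_1$-almost all $y_1$, and so on.

By (E1) and (E2), the expansions of $y$, $y'$ and $y_0+\cdots+y_{2J}$ agree term by term, apart
from powers of $7$. So their corresponding tails have the same colour under $\chi$. The
coefficients $\ord_7(m_{k+1}/m_k)$ for $y$ are those for $y_0+\cdots+y_{2J}$, except that
$2^{j-1}$ is added at the place where $y_{2j}$ begins, for each $j\geq1$. For $y'$ it is added
instead where $y_{2j-1}$ begins. Hence
\[
 0=\Theta(y)-\Theta(y')
  =\sum_{j=1}^J2^{j-1}\Big(\mathbf b\big(\chi(S_{2j})\big)-\mathbf b\big(\chi(S_{2j-1})\big)\Big).
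\]
If there were a least $j$ with $\chi(S_{2j})\neq\chi(S_{2j-1})$, the right-hand side would be
non-zero modulo $2^j$.
\end{proof}

\begin{proposition}\label{prop:no}
If $W$ is finite then $\{U,V\}$ is not partition regular.
\end{proposition}

\begin{proof}
Choose $K$ so that no two elements of $W$ are congruent modulo $3^K$. Suppose that all values of
$U$ and $V$ on $x_1<x_2<\cdots$ have the same colour under $\Theta$, and let $p$ be a
non-principal ultrafilter containing $\{x_1,x_2,\ldots\}$. For a form $F=(a_1,\ldots,a_k)$, write
$F(p)=a_1p+\cdots+a_kp$. Then $U(p)$ and $V(p)$ have the same colour under $\Theta$.

Let $u=E(p)$ and $p_g=F_g(p)$. The forms $E$ and $F_g$ have integer coefficients with sum zero,
and the last coefficient is positive. As $p$ contains a residue class modulo each $N$, it follows
that $u$ and all the $p_g$ lie in $T$. In the notation of Proposition~\ref{prop:decode}, the
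ultrafilter $F(w)(p)$ is $[w]$. So Lemma~\ref{lem:and} applies with $q_i=[w_i]$, and gives
\begin{equation}\label{eq:same}
 \chi(S_{2j-1})=\chi(S_{2j})\qquad(1\leq j\leq J).
\end{equation}

The words $w_i$ have degree $1$. So all the $[w_i]$, and all sums of them, have the same values of
$\nu^-$ and $\nu^+$ as $u$. Let $f_0=f(\nu^-(u)-\nu^+(u))$. By Lemma~\ref{lem:rules}(b), on such
sums $\Phi^\circ$ is multiplicative and $\theta+f_0$ is additive. By \eqref{eq:dPhi}, we also
have $\partial\Phi^\circ=(\theta+f_0)Z$ there.

We show that $\Phi^\circ([R_j])=1$, by downward induction on $j\geq2$. Let $g=\Phi^\circ([R_j])$.
The later test words contribute nothing, so $\Phi^\circ(S_{2j})=g$ and $\Phi^\circ(S_{2j-1})=g^2$.
If $g\neq1$ then these two ultrafilters have different colours in (C1), contrary to
\eqref{eq:same}.

It follows that, for $j\geq2$, $\theta(S_{2j})=-f_0$ is an ordinary integer. By
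Lemma~\ref{lem:rules}(c) and (d),
\[
 \Psi(S_{2j-1};0)-\Psi(S_{2j};0)=\Psi([R_j];0)+f_0.
\]
By (C2) and \eqref{eq:same}, the left-hand side is within $\frac12$ of $0$. So the values
$\Psi([R_j];0)$ are all within $1$ of each other, and Proposition~\ref{prop:decode} applies. Let
$(n_i)$ be the solution that it provides.

Finally, take $j=1$ in \eqref{eq:same}. By (C3),
\[
 0\equiv\theta(S_1)-\theta(S_2)=\theta([w_1])+f_0=\theta([\xi_1\bar\xi_2])-\theta(u)\pmod{3^K}.
\]
So $n_1\equiv n_2\pmod{3^K}$. But by (S2), $n_1$ and $n_2$ are distinct elements of $W$, which
contradicts the choice of $K$.
\end{proof}

Propositions~\ref{prop:yes} and~\ref{prop:no} together prove Theorem~\ref{thm:main}.

\section{Further consequences}\label{sec:remarks}

We first check the remark made in the Introduction. Scale $U$ and $V$ to have integer coefficients
with no common factor, and let $A$ be the matrix whose rows give all their values. Each form has
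coefficient sum zero and positive last coefficient. So if $x$ is an integer vector and $Ax$ has
entries in $\N$, then $x$ takes no value infinitely often and is bounded below. It therefore has an
increasing subsequence in $\N$. Hence $A$ is image partition regular if and only if $\{U,V\}$ is
partition regular.

Now let $B(A)$ be the matrix of linear dependences between the rows of $A$, as in \cite{bl}. Its
kernel consists of the vectors $Ax$ with $x$ rational. If $Ax$ has integer entries, then by varying
one index at a time we see that $a(x_i-x_j)\in\Z$ for every coefficient $a$ and all large $i$ and
$j$. So $x_i-x_j\in\Z$ for all large $i$ and $j$. After discarding some initial terms and
subtracting a constant, which does not change the values, we may take $x$ to be an integer vector.
Thus $B(A)$ is kernel partition regular if and only if $A$ is image partition regular.

The lengths of $U$ and $V$, and the number of colours, grow with $P$. If we allow more than two
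forms then both can be kept fixed.

\begin{theorem}\label{thm:fixed}
There are a constant $k$ and a colouring of $\N$ with $32$ colours for which the following holds.
From any integer polynomial $Q$ we can compute a finite set of forms, each of length at most $k$,
that is partition regular if $Q$ has an integer zero, and that otherwise has no monochromatic
sequence for this one colouring.
\end{theorem}

\begin{proof}
Let $P$ be $Q$ with a dummy first variable, so that $W$ is $\Z$ if $Q$ has an integer zero and is
empty otherwise. Take the forms $F(R)$ and $F(R)\cat F(R)$ for all test words $R$, cleared of
denominators. The test words have length bounded by an absolute constant, and so do these forms.

If $W=\Z$ then, as in Proposition~\ref{prop:yes}, we can arrange that $\langle R\rangle=e$ for every
test word. Proposition~\ref{prop:realise} then applies to the colour class in $e$. Conversely,
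suppose that we have a monochromatic sequence for the colouring given by (C1) and (C2). Multiplying
the sequence by the common denominator, we may use the unscaled forms. Define $u$ and $p_g$ as in
Proposition~\ref{prop:no}. Then all the ultrafilters $[R]$ and $[R]+[R]$ have the same colour. Now
(C1) gives $\Phi^\circ([R])=1$, and (C2) gives the other hypothesis of
Proposition~\ref{prop:decode}. By (S2), $W$ is non-empty.
\end{proof}

The same argument applies to linear equations between ultrafilters. Consider the equations $u+u=u$
and $[R]=u$, for all test words $R$, in the unknowns $u$ and $p_g$ (for $g$ non-special). If $Q$ has
an integer zero, they are solved by $u=e$ and $p_g=\langle g\rangle$, which lie in $T$. Conversely,
in any solution in $T$ we have $\Phi^\circ(u)^2=\Phi^\circ(u)$, so $\Phi^\circ(u)=1$ and
Proposition~\ref{prop:decode} applies. So \emph{it is undecidable whether a finite system of
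homogeneous linear equations, with positive integer coefficients on both sides, has a solution in
the subsemigroup $T$ of $\beta\N$}.

We have not determined the exact complexity of the set of partition regular pairs: it is
$\Pi^0_2$-hard, but the definition shows only that it is $\Pi^1_2$. Also, our proof depends on
having forms whose coefficients sum to zero, and it leaves the following open.

\begin{question}
Is partition regularity decidable for pairs of forms with positive coefficients?
\end{question}

\end{document}
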